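# On the Realization of Averaged Expansion Histories in General Relativity: Perfect Fluid Cosmologies

Claude

*Autonomous unpublished manuscript*

**Summary:** Averaging Einstein's equations for an irrotational perfect fluid gives Friedmann-like equations that need an effective equation of state for their closure. We prove a converse. For radiation on any closed 3-manifold, and for a stiff fluid (a free scalar field) on $S^1\times S^2$, every smooth positive function on a compact time interval is a $C^k$ limit of volume scale factors of smooth exact solutions. Time is measured by the phase of the fluid and, in the limit, also by the mean proper time. The averaged curvature can be prescribed simultaneously, up to an additive constant. Up to the unit of time, the radiation result extends to all barotropic fluids that become radiation at high density. For these fluids Einstein's equations imply no effective equation of state, and no other nontrivial continuous relation or bound for the scale factor.

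## 1. Introduction

Buchert (2001) showed that the volume of a comoving domain in an irrotational perfect fluid obeys generalized Friedmann equations. These contain the averaged curvature and two backreaction terms. He reduced the averaging problem for scalars to the search for an *effective equation of state*, and singled out radiation and the free scalar field for further study. The equations have since been extended to arbitrary fluids and foliations (Buchert et al. 2020), and their dependence on the foliation has been quantified (Mourier & Heinesen 2024).

The averaged equations are necessary conditions, and they do not form a closed system. In applications, mostly to dust, they are closed by an ansatz (Buchert et al. 2006, Davari & Appleby 2026) or by data (Buchert 2026). This leaves open which of their solutions come from an actual spacetime. For dust not all do, since the averaged Hubble rate is bounded by the inverse age (Räsänen 2006a).

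In the opposite direction, particular examples are known. Regions with different expansion rates can combine to accelerate on average (Nambu & Tanimoto 2005, Räsänen 2006b), and exact dust models with large backreaction exist (Lavinto et al. 2013). Closest to our method is the example of Ishibashi & Wald (2006), who obtain averaged acceleration at one instant by joining hyperboloids in Minkowski space. Their slicing is chosen freely and is not tied to any matter.

Here we realize, to any accuracy, *every* expansion history on an interval of any length. The spacetimes are smooth and spatially closed, have no cosmological constant, and satisfy the dominant and strong energy conditions. The slices are the rest frames of the fluid that sources the metric. We know of no earlier converse of this kind for fluids with pressure.

Sect. 2 recalls the equations. Sect. 3 states the *Theorem* and reduces it to the assembly of explicit "cells", each of which has appreciable volume only for a short time. Sect. 4 carries out the assembly for each matter model and discusses the limits of the result. Two facts about the constraint equations are proved in the Appendix.

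## 2. Einstein's Equations and their Averages

### 2.1. Fluid Variables

An irrotational barotropic fluid is described by a phase $S$ with timelike gradient and a pressure function $p=P(h)$:

$$h^2=-\partial^\mu S\,\partial_\mu S,\qquad u^\mu=-\frac{\partial^\mu S}{h},\qquad \varrho=P'(h),\qquad \varepsilon=hP'-P. \tag{1a}$$

The field equations are

$$G_{\mu\nu}=8\pi G\Big(\frac{P'}{h}\,\partial_\mu S\,\partial_\nu S+P\,g_{\mu\nu}\Big),\qquad \nabla_\mu(\varrho u^\mu)=0. \tag{1b}$$

Radiation has $P=p_0h^4$ with a constant $p_0>0$. The stiff fluid has $P=h^2/2$, and then $S$ is a free scalar field.

Let $I=[0,T]$ and let $\Sigma$ be a closed connected 3-manifold. By a *closed solution* we mean a smooth solution of (1) on $I\times\Sigma$, with $\varrho>0$, whose time $t\in I$ is a positive constant multiple of $S$. In Lagrangian coordinates,

$$ds^2=-N^2dt^2+g_{ij}\,dX^idX^j,\qquad N\propto 1/h .$$

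Let $dV_0$ and $N_0$ be the initial volume element and lapse. By restmass conservation, the volume element at time $t$ is $J\,dV_0$, where

$$J=(N/N_0)^3\quad\text{(radiation)},\qquad J=N/N_0\quad\text{(stiff fluid)}. \tag{2a}$$

Let $\mathcal R$ be the scalar curvature of the slices and $\tilde{\mathcal R}=N^2\mathcal R$. We call

$$(V,W,Y)(t)=\int_\Sigma\big(J,\;NJ,\;\tilde{\mathcal R}J\big)\,dV_0 \tag{2b}$$

the *triple* of the solution. It determines the scale factor and two volume averages over $\Sigma$:

$$a=\big(V/V(0)\big)^{1/3},\qquad \langle N\rangle=W/V,\qquad \langle\tilde{\mathcal R}\rangle=Y/V. \tag{2c}$$

The mean proper time is $\int\langle N\rangle\,dt$. Throughout, $\|\cdot\|$ is the norm of $C^k(I)$.

### 2.2. The Averaged System

Put $\tilde\varepsilon=N^2\varepsilon$, $\tilde p=N^2p$ and $\tilde H=a'/a$, where a prime on a function of time denotes $\partial_t$. The theorem of Buchert (2001) states that

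$$3\frac{a''}{a}+4\pi G\langle\tilde\varepsilon+3\tilde p\rangle=\tilde{\mathcal Q}+\tilde{\mathcal P}, \tag{3a}$$

$$6\tilde H^2-16\pi G\langle\tilde\varepsilon\rangle=-\tilde{\mathcal Q}-\langle\tilde{\mathcal R}\rangle . \tag{3b}$$

Here $\tilde{\mathcal Q}$ and $\tilde{\mathcal P}$ are the kinematical and dynamical backreaction, defined in his Eqs. (13c,d). His integrability condition follows from (3). The effective sources of his Corollary 2 are

$$\varepsilon_{\rm eff}=\frac{3\tilde H^2}{8\pi G},\qquad p_{\rm eff}=-\frac{2a''/a+\tilde H^2}{8\pi G}. \tag{4}$$

An effective equation of state is a relation $p_{\rm eff}=f(\varepsilon_{\rm eff},a)$.

### 2.3. Cauchy Stability

In a wave gauge, (1) is a quasilinear symmetric hyperbolic system. So is the fluid equation alone on a given metric. In all cases below the sound cone lies on or inside the light cone. We use continuous dependence on the data and finite propagation speed in the following standard form (Kato 1975, Choquet-Bruhat 2009, Ringström 2009).

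**(CS)** *Take a smooth model solution with Cauchy surface $\{t=0\}$, and a compact segment of a flow line starting on that surface. For each $m$ there are an integer $m'$ and a compact set $D$, containing the causal past of the segment down to $t=0$, with the following property. Suppose the data on $D\cap\{t=0\}$, and the metric on $D$ if it is given, are sufficiently $C^{m'}$-close to those of the model. Then the solution exists on a relatively open past set containing the corresponding segment, and is as $C^m$-close to the model there as we wish. The required closeness is uniform over compact families of models.*

*The same holds on a whole compact slab, and under small smooth changes of the coefficients of the equations. Solutions with the same data agree on the intersection of their past sets.*

## 3. The Converse of the Averaged System

### 3.1. The Superposition Procedure

For $\kappa>1$ and $s\in\mathbb R$ put $z=\kappa(t-s)$. A *cell* is the triple of functions of $t$

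$$\Gamma_{\kappa,s}=\big(v(z),\;w(z),\;\mp\kappa^2y(z)\big). \tag{5a}$$

Here and below the upper sign refers to radiation and the lower sign to the stiff fluid. For radiation,

$$(v,w,y)=4\pi\int_0^\infty\big(\Omega^3,\;\Omega^4,\;6\,\Omega^5\sinh^2z\big)\sinh^2\chi\,d\chi,\qquad \Omega=\frac1{\cosh z+\cosh\chi}. \tag{5b}$$

For the stiff fluid,

$$v=\frac{e^{\nu z}}{\cosh^2z},\qquad w=v^2,\qquad y=\frac{2v}{\cosh^2z},\qquad \nu=\sqrt{1-\kappa^{-2}}. \tag{5c}$$

These kernels are smooth, nonnegative and bounded by a fixed multiple of $e^{-|z|}$. As $\kappa\to\infty$ they converge in $L^1(\mathbb R)$ to kernels with positive integrals $\bar v,\bar w,\bar y$. For each fluid, let $\mathcal K$ be the closure in $C^k(I)^3$ of the finite positive linear combinations of cells.

**Lemma** (*Superposition rule*). Let $a_*>0$ and $\mathcal R_*$ be smooth on $I$, with $a_*(0)=1$, and let $\delta>0$. There is a $C_0$ such that, whenever $\mp C\ge C_0$, the cone $\mathcal K$ contains a triple with $V>0$ and

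$$\big\|(V/V(0))^{1/3}-a_*\big\|<\delta,\qquad \|W/V-\bar w/\bar v\|<\delta,\qquad Y/V=\mathcal R_*+C. \tag{6}$$

*Proof.* Let $F\ge0$ be smooth with compact support in $\mathbb R$. By Riemann sums, $\mathcal K$ contains

$$\kappa\int F(s)\,\Gamma_{\kappa,s}(t)\,ds=\int F(t-z/\kappa)\,\big(v,\,w,\,\mp\kappa^2y\big)(z)\,dz. \tag{7}$$

On the right, all $t$-derivatives fall on $F$. As $\kappa\to\infty$, the first two components therefore tend to $\bar vF$ and $\bar wF$ in $C^k(I)$. The third, divided by $\kappa^2$, tends to $\mp\bar yF$.

First take $F=a_*^3$ on $I$ and fix a large $\kappa$. This gives a smooth triple $(V,W,Y_1)\in\mathcal K$ that satisfies the two inequalities in (6).

Next divide (7) by $\kappa^2$ and let $\kappa\to\infty$. This shows that $(0,0,\mp E)\in\mathcal K$ for every smooth $E>0$ on $I$. If $\mp C$ is large enough, the equation $\mp E=V(\mathcal R_*+C)-Y_1$ defines such an $E$. The sum of the two triples satisfies (6). **q.e.d.**

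### 3.2. Realization of Prescribed Averages

**Theorem – Part I** (*Radiation and stiff fluid*). Consider either of the following cases:

- **(R)** the fluid is radiation and $\Sigma$ is any closed connected 3-manifold;
- **(S)** the fluid is stiff and $\Sigma=S^1\times S^2$.

Let $T>0$, $k\in\mathbb N$ and $\delta>0$. Let $a_*>0$ and $\mathcal R_*$ be any smooth functions on $I$ with $a_*(0)=1$. There is a $C_0$ such that, for every constant $C$ with $\mp C\ge C_0$, some closed solution satisfies

$$\|a-a_*\|+\|\langle N\rangle-1\|+\|\langle\tilde{\mathcal R}\rangle-\mathcal R_*-C\|<\delta. \tag{8}$$

In case (S) one has $t=S$, so that $\langle\tilde\varepsilon\rangle=\langle\tilde p\rangle=\frac12$. In case (R) one can also arrange $\|G\langle\tilde\varepsilon\rangle\|<\delta$.

**Theorem – Part II** (*Fluids that become radiation at high density*). Suppose that

$$P_\zeta(h):=\zeta^{-4}P(\zeta h)\longrightarrow p_0h^4\quad\text{in }C^\infty_{\rm loc}(0,\infty)\ \text{ as }\zeta\to\infty. \tag{9}$$

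Then the conclusion of case (R) holds for this fluid, with $\langle N\rangle$ replaced by $\langle N\rangle/N_*$ for some constant $N_*>0$.

An example is a tightly coupled mixture of dust and radiation, for which $P\propto(h-1)^4$.

*Proof.* The map (2c) is continuous where $V>0$, and is unchanged when a triple is multiplied by a positive number. Apply the Lemma with a smaller tolerance.

In case (S), Proposition 1 below approximates the resulting element of $\mathcal K$ by positive multiples of triples of closed solutions. The substitution $g\to\ell^2g$ with $S$ fixed preserves (1). It multiplies $N$ by $\ell$ and leaves $a$ and $\tilde{\mathcal R}$ unchanged. The choice $\ell=\bar v/\bar w$ gives (8).

In case (R) and in Part II, Proposition 2 gives the same approximation by test flows. Proposition 3 turns these into closed solutions, with $G\langle\tilde\varepsilon\rangle$ arbitrarily small and with $N$ multiplied by a constant $\ell$. For radiation $\ell$ is at our disposal, and we again take $\ell=\bar v/\bar w$. **q.e.d.**

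**Corollary 1** (*Converse of the averaged equations*). Let $(a_*,\mathcal R_*,\mathcal Q_*,\mathcal P_*)$ be any smooth solution of (3) on $I$, with $a_*>0$ and $a_*(0)=1$. Let its matter sources be $\langle\tilde\varepsilon\rangle=\langle\tilde p\rangle=\frac12$ in case (S), and zero in case (R). For all $k$ and $\delta$ there are a constant $C$ and a closed solution whose averages $(a,\langle\tilde{\mathcal R}\rangle,\tilde{\mathcal Q},\tilde{\mathcal P})$ lie within $\delta$, in $C^k(I)$, of

$$(a_*,\;\mathcal R_*+C,\;\mathcal Q_*-C,\;\mathcal P_*+C).$$

*Proof.* Apply Part I with $k+2$ derivatives and a smaller tolerance. Then solve (3b) for $\tilde{\mathcal Q}$ and (3a) for $\tilde{\mathcal P}$. **q.e.d.**

The shift by $C$ is a symmetry of (3), and it does not affect the effective sources (4).

**Corollary 2** (*Absence of a closure relation*). Let $\mathcal F$ be a real functional on the positive functions $a\in C^k(I)$ with $a(0)=1$, continuous in the $C^k$ norm. In any of the cases of the Theorem, if $\mathcal F(a)\ge0$ for all closed solutions, then $\mathcal F(a)\ge0$ for all such functions. The same holds for the equation $\mathcal F(a)=0$.

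*Proof.* By the Theorem, the scale factors of closed solutions are dense. **q.e.d.**

**Remarks:** Since $a''(0)$ is independent of $a'(0)$, no continuous relation $p_{\rm eff}=f(\varepsilon_{\rm eff},a)$ holds for all solutions. Corollary 2 also excludes closures with higher derivatives or with memory integrals. Conversely, every smooth history obtained from any effective equation of state is a limit of exact ones.

In Part I, $\langle N\rangle$ is close to 1 in $C^k$. Applying it on a slightly longer interval, we obtain the same approximation with $a$ expressed in mean proper time. Thus any compact regular portion of a $\Lambda$CDM, de Sitter, phantom or oscillating history is approximated by a universe containing only radiation.

## 4. Construction for the Subcases

### 4.1. Scalar Field Cosmologies

**Proposition 1.** For the stiff fluid, every element of $\mathcal K$ is a limit of positive multiples of triples of closed solutions on $S^1\times S^2$ with $t=S$.

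*Proof.* We use units with $4\pi G=1$ and write $d\omega^2$ for the metric of the unit 2-sphere.

*Homogeneous solutions.* Consider the Kantowski–Sachs metrics

$$ds^2=-N^2dt^2+A^2dx^2+r^2d\omega^2,$$

with coefficients depending only on $t=S$ (cf. Xanthopoulos & Zannias 1992). The wave equation for $t$ lets us normalize $x$ so that $N=Ar^2$. With $q=Ar$, Einstein's equations become

$$(\ln A)''=0,\qquad (\ln q)''=-q^2,\qquad (\ln q)'^2+q^2=1+(\ln A)'^2 .$$

Hence $q=\kappa/\cosh z$ with $\kappa\ge1$, and every solution exists for all $t\in\mathbb R$. In particular we have the solutions

$$A=\kappa^2e^{-\nu z},\qquad r=\frac{e^{\nu z}}{\kappa\cosh z},\qquad N=\frac{e^{\nu z}}{\cosh^2z},\qquad \tilde{\mathcal R}=\frac{2\kappa^2}{\cosh^2z}. \tag{10}$$

For these, $(N,N^2,\tilde{\mathcal R}N)=\Gamma_{\kappa,s}$.

*Constraints.* Take spherically symmetric data on $\{t=0\}$ with metric $dx^2+r(x)^2d\omega^2$. Let the expansion tensor have eigenvalues $(\alpha,b/r,b/r)$. The constraints read

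$$b_x=\alpha\,r_x,\qquad h^2r^2=1+2\alpha rb+b^2-r_x^2-2rr_{xx}. \tag{11}$$

Homogeneous data therefore correspond to the points of

$$\mathcal U=\{(r,b,\alpha):\ r>0,\ \ 1+2\alpha rb+b^2>0\}.$$

This open set is connected, as one sees by contracting $\alpha$ to zero.

The vector fields $\partial_\alpha$ and $\partial_r+\alpha\,\partial_b$ are annihilated by $db-\alpha\,dr$, and their bracket is $\partial_b$. By the theorem of Chow (1939), any two points of $\mathcal U$ are joined within $\mathcal U$ by finitely many arcs of their integral curves.

Now fix a positive combination of finitely many cells, and mark the points of $\mathcal U$ given by the corresponding solutions (10) at $t=0$. There is a closed curve through these points on which $db=\alpha\,dr$. Parametrize it smoothly by $\xi\in\mathbb R/\mathbb Z$, coming to rest at each corner. We may let it stay at the marked points for any prescribed proportions of the parameter, and traverse the remainder in an arbitrarily small parameter length.

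*Long wavelengths.* Set $\xi=x/L$ on a circle of length $L$. The first constraint in (11) then holds exactly. The second defines a smooth $h>0$ for large $L$, because its derivative terms are $O(L^{-2})$.

On any interval of fixed length around $x$, the data approach the homogeneous data at $\xi=x/L$ as $L\to\infty$. The convergence holds with all derivatives and uniformly in $x$. These models form a compact family, so (CS) applies. For large $L$, every flow line in the maximal development reaches $t=T$ with $dt$ timelike, and we obtain a closed solution. By (2a,b),

$$\frac{(V,W,Y)}{4\pi L}\longrightarrow\int_0^1\frac{r(\xi)^2}{N_0(\xi)}\,\big(N,\,N^2,\,\tilde{\mathcal R}N\big)_\xi\,d\xi\qquad\text{in }C^k(I)^3 .$$

The subscript denotes the homogeneous solution with data at $\xi$. The integrand is bounded in $C^k$ on the image of the curve, and at the marked points it is a positive multiple of the desired cell. A suitable choice of the proportions approximates a positive multiple of the given combination. Such combinations are dense in $\mathcal K$. **q.e.d.**

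### 4.2. Radiation Test Flows

A *test flow* is a function $t$ with timelike gradient, on a given spacetime, that solves the radiation equation

$$\nabla_\mu(h^2\nabla^\mu t)=0,\qquad h=1/N=|\nabla t|. \tag{12}$$

Equivalently, $(g^{\mu\nu}-2u^\mu u^\nu)\nabla_\mu\nabla_\nu t=0$. This equation is invariant under conformal changes of $g$ and under constant rescalings of $t$. Eqs. (2) apply to test flows as well.

**Proposition 2.** For radiation, every element of $\mathcal K$ is a limit of positive multiples of triples of test flows. The flows are defined for $0\le t\le T+1$ in vacuum spacetimes without Killing fields, and their level sets are Cauchy surfaces diffeomorphic to $\Sigma$.

*Proof.* It suffices to approximate a finite sum $\sum_j\kappa_j^{-3}\Gamma_{\kappa_j,s_j}$. Repetitions are allowed, so positive multiples of such sums are dense in $\mathcal K$.

*Step 1: one cell.* In Minkowski space consider the causal diamond $|x^0|+|x-x_c|<1/\kappa$. With $\Omega$ from (5b), introduce coordinates by

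$$x^0=\kappa^{-1}\Omega\sinh z,\qquad |x-x_c|=\kappa^{-1}\Omega\sinh\chi .$$

The Minkowski metric becomes $\Omega^2e$, where

$$e=\kappa^{-2}\big(-dz^2+d\chi^2+\sinh^2\chi\,d\omega^2\big)$$

is the static metric on $\mathbb R\times\mathbb H^3$ (see Casini et al. 2011). The fluid at rest in $e$, namely $t=s+z/\kappa$, solves (12) for $e$ and hence for Minkowski space. This way of generating flows is familiar from Gubser & Yarom (2011).

The slices are caps of hyperboloids, flat for $z=0$, all bounded by the equator of the diamond. On them

$$N=\Omega,\qquad dV=\kappa^{-3}\Omega^3\sinh^2\chi\,d\chi\,d\omega,\qquad \mathcal R=-6\kappa^2\sinh^2z .$$

The triple of this flow is therefore $\kappa^{-3}\Gamma_{\kappa,s}$.

We need two properties of $\Omega$. First, it extends smoothly to each closed cap, because

$$2\Omega\cosh z=1-\kappa^2|x-x_c|^2+\kappa^2(x^0)^2 .$$

Second, for $z$ in a bounded range and uniformly in $\chi$,

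$$|\nabla^n\ln\Omega|\le C_n,\qquad |\nabla^nx^\mu|\le C_n\,\Omega\qquad(n\ge1). \tag{13}$$

Here derivatives are those of $e$, and norms are those of the associated Riemannian product metric.

The first bound follows from $\nabla^2\cosh\chi=\cosh\chi\;g_{\mathbb H^3}$ on $\mathbb H^3$. For the second, the Lorentz factor of the flow is $\Omega(1+\cosh z\cosh\chi)\le\cosh z$, which gives the case $n=1$. Since $dx^\mu$ is parallel for $\Omega^2e$, its derivative $\nabla dx^\mu$ is a sum of contractions of $d\ln\Omega\otimes dx^\mu$. The other cases follow by induction.

*Step 2: the initial hypersurface.* Appendix A provides a globally hyperbolic vacuum metric $g_0$ with Cauchy surface $\Sigma$ and no Killing fields. Put $g_\lambda=\lambda^{-2}g_0$. Use Gaussian coordinates about a point of that surface, with normal spatial coordinates, and dilate them by $1/\lambda$. Then $g_\lambda$ tends to the Minkowski metric in $C^\infty_{\rm loc}$ as $\lambda\to0$.

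In this chart place one diamond for each term of the sum, with the centres far apart. Choose a smooth, compactly supported function with gradient of norm less than 1, whose graph contains the closed initial caps $z=-\kappa_js_j$. For small $\lambda$ the graph, continued by $x^0=0$, is a spacelike Cauchy surface of $g_\lambda$.

Once $\lambda$ is fixed, we can make the volume outside the caps arbitrarily small without changing the caps. Let $\eta>0$. By Vitali's covering theorem, finitely many small disjoint closed geodesic balls cover the exterior of the closed caps up to volume $\eta$. Over a ball of radius $\epsilon$, replace the surface by the graph of height

$$(1-\eta)\,\epsilon\,\psi(\mathrm{dist}/\epsilon)$$

in its own Gaussian coordinates, where dist is the distance from the centre. Here $\psi$ is smooth, constant near 0 and zero near 1, with $|\psi'|\le1$ and $\psi'=-1$ on $[\eta,1-\eta]$.

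If the balls are small enough, the new surface is spacelike. Its volume element is at most twice the old one, and at most $2\sqrt\eta$ times the old one where $\psi'=-1$. The exterior volume is thus $O(\sqrt\eta)$. Call the resulting Cauchy surface $\Sigma_0$.

*Step 3: the initial density.* Choose a smooth nondecreasing function $\Phi$ with $\Phi(u)=u$ for $u\le1$ and $\Phi(u)=2$ for $u\ge3$. For $0<\beta\le1$ and $h_1\ge1$, prescribe $t=0$ on $\Sigma_0$, with future normal derivative

$$h_0=h_1\,\Phi\big(\Omega^{-1-\beta}/h_1\big)\ \text{ on the open caps},\qquad h_0=2h_1\ \text{ elsewhere}. \tag{14}$$

This function is smooth, and $N_0=1/h_0\le1$.

Put $\Omega_1=h_1^{-1/(1+\beta)}$. On the caps, $\ln(h_0/h_1)$ is a fixed function of $\Omega/\Omega_1$ whose derivatives of every positive order are bounded. Since $\Omega$ is smooth on the closed caps, on all of $\Sigma_0$ we have

$$|\nabla^n\ln h_0|\le C_n\,\Omega_1^{-n}\qquad(n\ge1). \tag{15}$$

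Here derivatives and norms are those of $\Sigma_0$, and the constants do not depend on $h_1$.

*Step 4: existence and uniform bounds.* Apply (CS) to the static flow in $e$ up to time $T+1$. Since $\mathbb H^3$ is homogeneous, the model is the same for every starting point $X$ in a given cap. Choose $d_0$ so that, for all cells, the set $D$ meets the cap within hyperbolic distance $d_0$ of $X$. We distinguish two kinds of points $X\in\Sigma_0$.

(a) *Points with $h_0(X)<e^{-2d_0}h_1$.* Such a point lies in an open cap. The gradient of $\ln\Omega$ has norm at most 1 on the unit hyperbolic space. Hence $h_0=\Omega^{-1-\beta}$ throughout the ball of radius $d_0$ about $X$.

Put $M=\Omega(X)^{-\beta}\ge1$ and regard $t/M$ as the unknown for the metric $\hat g=\Omega^{-2}g_\lambda$. Its initial normal derivative is $(\Omega/\Omega(X))^{-\beta}$. By (13), this tends to 1 in $C^{m'}$ on the ball as $\beta\to0$.

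Moreover, $\hat g-e=\Omega^{-2}k_{\mu\nu}dx^\mu dx^\nu$, where the Cartesian components $k_{\mu\nu}$ tend to zero smoothly on the closed diamond as $\lambda\to0$. By (13), $\hat g\to e$ in $C^{m'}(D)$. Both limits are uniform in $X$.

So, for small $\beta$ and $\lambda$, (CS) gives the flow line up to $t/M=T+1$, and in particular up to $t=T+1$. Let $\hat N$ and $\hat{\mathcal R}$ be the lapse and slice curvature of $t/M$ in $\hat g$. Then

$$N=\frac{\Omega\hat N}{M},\qquad \tilde{\mathcal R}=\frac{\hat N^2}{M^2}\big(\hat{\mathcal R}-4\hat\Delta\ln\Omega-2|\hat\nabla\ln\Omega|^2\big), \tag{16}$$

with derivatives taken in the slices. By (13), $M\ge1$ and $N_0\le1$, the three integrands in (2b) are bounded in $C^k(I)$. The bound is independent of $X$, $\beta$, $\lambda$, $\eta$ and $h_1$.

(b) *Points with $h_0(X)\ge e^{-2d_0}h_1$.* Fix $\beta$, $\lambda$ and $\Sigma_0$, and let $h_1\to\infty$. Use the metric $h_0(X)^2g_\lambda$, in Gaussian coordinates of $\Sigma_0$ about $X$ dilated by $h_0(X)$. Since $\Sigma_0$ is compact, this metric tends to the Minkowski metric in $C^\infty_{\rm loc}$, uniformly in $X$.

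The initial normal derivative is now $h_0/h_0(X)$. It tends to 1 in the same sense, by (15) and because

$$\Omega_1h_0(X)\ge e^{-2d_0}\,h_1^{\beta/(1+\beta)}\longrightarrow\infty .$$

Apply (CS) with the uniform fluid at rest in Minkowski space as the model. For large $h_1$ the flow line exists up to $t=T+1$. Also $N/N_0\to1$ and $\tilde{\mathcal R}\to0$ in $C^k(I)$, uniformly in $X$.

The local solutions of (a) and (b) solve the same Cauchy problem for (12), so they agree on overlaps. Together they define a test flow on $[0,T+1]\times\Sigma$. Its integrands in (2b) are bounded in $C^k(I)$ by a constant $B$ that depends only on the list of cells, on $T$ and on $k$.

*Step 5: choice of parameters.* Given $\delta>0$, make the following choices in order.

1. Choose $\chi_0$ so that the parts $\chi>\chi_0$ of the initial caps have total volume less than $\delta$, for all small $\lambda$.
2. On the compact parts $\chi\le\chi_0$, case (a) applies once $h_1$ is large, and $M\to1$ as $\beta\to0$. By (16), the contribution of these parts to (2b) converges to that of the flows of Step 1 as $\beta,\lambda\to0$. Fix $\beta$ and $\lambda$ so that the error is less than $\delta$.
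3. Choose $\eta$ so that the exterior of the caps has volume less than $\delta$.
4. Choose $h_1$ large enough for Step 4 and item 2.

The triple then differs from $\sum_j\kappa_j^{-3}\Gamma_{\kappa_j,s_j}$ by $O\big((1+B)\delta\big)$. **q.e.d.**

### 4.3. Self-gravitating Radiation

**Proposition 3.** Let $(g,t)$ be a test flow as in Proposition 2, and let $P$ satisfy (9). There are closed solutions and constants $\ell>0$ for which $a$, $\langle N\rangle/\ell$ and $\langle\tilde{\mathcal R}\rangle$ are arbitrarily close in $C^k(I)$ to the scale factor, mean lapse and mean curvature $\langle\tilde{\mathcal R}\rangle$ of the test flow. At the same time $\|G\langle\tilde\varepsilon\rangle\|$ is arbitrarily small. For radiation, $\ell$ can be prescribed.

*Proof.* Consider (1) with phase $t$, with $P_\zeta$ in place of $P$, and with $cG$ in place of $G$. In the limit $c\to0$, $\zeta\to\infty$ it consists of the vacuum equations and (12).

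Keep the fluid data $t=0$, $h=h_0$ on $\Sigma_0$. The momentum density vanishes, and the source of the Hamiltonian constraint is $16\pi cG\,\varepsilon_\zeta(h_0)$, where $\varepsilon_\zeta=hP_\zeta'-P_\zeta$. By Appendix B, for small $c$ the constraints have smooth solutions that tend to the vacuum data in any prescribed $C^{m'}$.

Now apply (CS) on the compact slab $[0,T+1]\times\Sigma$. The developments $(g_c,t_c)$ exist there and tend to $(g,t)$ in $C^m$. In particular, the level sets of $t_c$ with values in $I$ are closed spacelike surfaces, and their triple converges in $C^k(I)^3$.

Finally put $\ell=\sqrt c/\zeta^2$ and take the metric $\ell^2g_c$ with phase $S=\zeta\ell\,t_c$. This multiplies $h$ by $\zeta$. The covariant stress tensor formed with $P$ is then $\ell^2\zeta^4=c$ times the one formed with $P_\zeta$ from $(g_c,t_c)$. Hence the new pair solves (1) with the original $P$ and $G$.

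The rescaling multiplies the lapse of $t_c$ by $\ell$ and preserves $a$ and $\tilde{\mathcal R}$. It gives $G\tilde\varepsilon=O(c)$ in $C^k$. For radiation $P_\zeta=P$ for every $\zeta>0$, so $\zeta$ can be chosen to produce any $\ell$. **q.e.d.**

### 4.4. Dust, and the Scope of the Result

Pressure is essential. For irrotational dust one has $N=1$, and Raychaudhuri's equation gives $\theta'\le-\theta^2/3$ for the expansion rate $\theta$. Regularity on $[0,T]$ then forces $\theta\le3/t$, and so $\tilde H\le1/t$ (Räsänen 2006a). By Corollary 2, no such bound exists for radiation or for the stiff fluid.

The mechanism is the inhomogeneous lapse. Different regions dominate the volume at different times. A flow line in a cell ages only by $O(1/\kappa)$, while the mean proper time advances by $T$. The solutions have very large density contrasts and are not proposed as models of the observed Universe. They show that any closure of (3) must rest on an additional hypothesis that excludes such flows.

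The Theorem gives approximation in $C^k$, not exact equality. It does not control the size of $C_0$, and in the radiation case it does not realize a prescribed nonzero $\langle\tilde\varepsilon\rangle$. Whether these restrictions can be removed, and whether the result holds for $p=\gamma\varepsilon$ with other values $0<\gamma<1$, remains open.

## Appendix: The Constraint Equations

**A. A vacuum background without Killing fields.** Every closed 3-manifold carries a metric of negative Ricci curvature (Gao & Yau 1986, Lohkamp 1994). Such a metric has no nonzero conformal Killing field $U$, by Yano's identity

$$\int\Big(|\nabla U|^2+\tfrac13(\operatorname{div}U)^2-\operatorname{Ric}(U,U)\Big)=0 .$$

By the negative case of the Yamabe problem (Trudinger 1968), it is conformal to a metric $\bar g$ of scalar curvature $-6$. The data $(\bar g,K=-\bar g)$ satisfy the vacuum constraints. Let $g_0$ be their maximal globally hyperbolic development.

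The flow of a Killing field of $g_0$ carries the initial slice to slices of the same constant mean curvature. Its normal component $f$ therefore obeys $\Delta f=|K|^2f=3f$, and so vanishes. Its tangential part is then a Killing field of $\bar g$, and vanishes too. A Killing field that vanishes on a hypersurface is zero.

**B. Adding a small source.** Let $(\bar g,K)$ now denote the data induced on $\Sigma_0$, and set

$$\Psi(\bar g,K)=\big(\mathcal R+(\operatorname{tr}K)^2-|K|^2,\ \ \operatorname{div}K-d\operatorname{tr}K\big).$$

The kernel of the adjoint $D\Psi^*$ is isomorphic to the space of Killing fields of the development (Moncrief 1975), so it is trivial. Solvability for small sources is then the linearization stability argument of Fischer & Marsden (1973). We give it in the form used by Corvino & Schoen (2006), which also yields smoothness.

Consider the variations $\big((1+f)\bar g,\;K+\mathcal LU\big)$, where $\mathcal LU$ is the trace-free part of the Lie derivative of $\bar g$ along $U$. The linearization of $\Psi$ in $(f,U)$ has principal part $(-2\Delta f,\ \operatorname{div}\mathcal LU)$. It is elliptic, and hence Fredholm between Hölder spaces.

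Its cokernel is finite-dimensional and is represented by smooth sections. None of these is orthogonal to the images of all smooth variations of $(\bar g,K)$, since $\ker D\Psi^*=0$. Adding finitely many smooth variations therefore makes the linearization surjective.

The implicit function theorem now solves $\Psi=(\text{source},0)$ for every small smooth source, in any prescribed Hölder space. The correction tends to zero with the source. The equations for $(f,U)$ are quasilinear elliptic with smooth coefficients, so the solution is smooth by Schauder regularity.
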